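\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\title[The cohomology of Maschke's threefold]
{Binary quadrics and the cohomology of Maschke's Calabi-Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bini and van Geemen showed that the third rational cohomology group of Maschke's
Calabi-Yau threefold is a direct sum of $150$ Hodge structures of dimension two.
Their proof combines a trace formula with a computer calculation in the character
table of a group of order $46080$. We give a short proof by hand which needs neither.
After rewriting Maschke's octic in terms of six binary quadrics, the main step is to
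list ten octic forms which a subgroup permutes up to sign.
The proof yields all seven irreducible representations in the cohomology,
together with models for them over $\QQ$.
\end{abstract}

\maketitle

A finite group acting on a threefold cuts the third cohomology group into Hodge
structures of dimension two as soon as $H^{3,0}\oplus H^{2,1}$ is a sum of
distinct irreducible representations defined over $\QQ$.
For a double cover of $\PP^3$ branched along an octic, this is a condition on
polynomials of degree eight. In this note we check it directly for the form
$$
F\,:=\,\sum_{a=0}^3 x_a^8\,+\,14\sum_{a<b}x_a^4x_b^4\,+\,168x_0^2x_1^2x_2^2x_3^2,
$$
which Maschke \cite{M} found as an invariant of a group $G\subset GL(4,\CC)$ of
order $46080$.

The equation $w^2=F$ defines a smooth Calabi-Yau threefold $X$.
The principal result of Bini and van Geemen (\cite{BvG}, section 6.2) is that
$H^3(X,\QQ)$ consists of seven irreducible $G$-representations, of dimensions
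$$
1,\quad 5,\quad 9,\quad 15,\quad 30,\quad 45,\quad 45,
$$
each tensored with a Hodge structure of dimension two.
They extend a trace formula of Ch\^enevert to cyclic covers, and then use a computer
to decompose the resulting character in terms of the $59$ irreducible characters of $G$.
This decomposition is the starting point of Sch\"utt's proof \cite{S} that $X$ is
modular. We know of no other derivation of it.

We prove the decomposition as Theorem \ref{main}.
The results of \cite{BvG} on the branch surface and on the Abel-Jacobi map are
separate, and are not treated here.
The group $G$ has a normal Heisenberg subgroup $H$ and permutes its $15$ non-trivial
eigenspaces on octic forms transitively. So it is enough to understand the invariants
and one other eigenspace. The latter has dimension ten. We exhibit a basis of it on which
the stabilizer acts by signed permutations, and modulo the Jacobian ideal it visibly
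breaks into pieces of dimension $1,2,3,3$. These account for $15,30,45,45$.

The tools are classical. Passing to the stabilizer of an eigenspace is Clifford's method
\cite{Cl}, which Mastel \cite{Ma} has applied to normalizers of Heisenberg groups.
The $H$-eigenspaces in $H^3(X,\QQ)$ already appear in \cite{BvG}, section 6.3.
The dimension count for the $H$-invariant forms, and the decomposition
$15=1+5+9$ in degree eight, can be found in Dalla Piazza and van Geemen \cite{DvG}.
The description of $H^{2,1}(X)$ by octic forms is an instance of the
Griffiths-Steenbrink description by Jacobian rings; see \cite{CvS} for deformations
of double covers in general. We include the short proofs of all of these.
What we add is the description of the stabilizer and its eigenspace in
Lemma \ref{stab} and Proposition \ref{eigen}.

Section \ref{tools} contains two general lemmas and section \ref{group} describes
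the groups. The octic forms are decomposed in section \ref{octics}, and the theorem is
deduced in section \ref{threefold}.

\section{Splitting Hodge structures and representations}\label{tools}

\subsection{}
Call a complex representation of a finite group \emph{split of type}
$(n_1,\ldots,n_r)$ if it is a direct sum of pairwise non-isomorphic irreducible
representations of dimensions $n_1,\ldots,n_r$, each of which has a basis
in which the group acts by rational matrices.
If $\psi$ is a one-dimensional character of a subgroup, $E^\psi$ denotes the
$\psi$-eigenspace in a representation $E$. In this section $G$ is any finite group.

\subsection{Lemma}\label{hodge}
Let $G$ act on a rational Hodge structure $M$ of weight three. Suppose that
$M^{3,0}\oplus M^{2,1}$ is split, with irreducible summands $V_j\otimes\CC$,
where the $V_j$ are representations over $\QQ$. Then
$$
M\,\cong\,\oplus_j\,V_j\otimes W_j,\qquad W_j\,:=\,Hom_G(V_j,M),
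$$
as Hodge structures with $G$-action, and each $W_j$ has dimension two.

\ts
Give $V_j$ the Hodge type $(0,0)$. Then $W_j=(V_j^*\otimes M)^G$ is a rational Hodge
structure with $W_j^{p,q}=Hom_G(V_j,M^{p,q})$, and the evaluation map
$\oplus V_j\otimes W_j\rightarrow M$ is a $G$-equivariant morphism of Hodge structures.
Since the $V_j$ are rational, the complex conjugate $M^{0,3}\oplus M^{1,2}$ of
$M^{3,0}\oplus M^{2,1}$ is also isomorphic to $\oplus V_j\otimes\CC$.
By Schur's lemma, $\dim W_j=2$ and the evaluation map is bijective after tensoring
with $\CC$. Hence it is bijective.
\qed

\subsection{Lemma}\label{induce}
Let $H$ be a normal subgroup of $G$, and let $\chi$ be a one-dimensional character
of $H$ whose stabilizer $G_\chi$ has index $n$ in $G$.
Let $E$ be a $G$-representation which is the sum of the $E^\psi$ with $\psi$ in the
orbit of $\chi$. If $E^\chi$ is split of type $(n_1,\ldots,n_r)$ for $G_\chi$, then
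$E$ is split of type $(nn_1,\ldots,nn_r)$ for $G$.

\ts
The group $G$ permutes the $E^\psi$ transitively, so $E$ is induced from $E^\chi$.
Let $A_j$ be the irreducible summands of $E^\chi$. Then $E$ is the direct sum of the
$E_j:=Ind_{G_\chi}^G A_j$, which are again given by rational matrices.
A $G$-subrepresentation of $E_j$ is the sum of its $H$-eigenspaces, so it is generated
by its $\chi$-eigenspace, which is $0$ or $A_j$. Thus $E_j$ is irreducible.
As $E_j^\chi=A_j$, the $E_j$ are pairwise non-isomorphic.
\qed

\section{Maschke's group and six quadrics}\label{group}

\subsection{The groups $H$ and $G$}\label{HG}
The Heisenberg group $H\subset GL(4,\CC)$ is generated by the block diagonal maps
\begin{equation}\label{gens}
iI,\quad h:=\diag(1,1,-1,-1),\quad \diag(1,-1,1,-1),\quad
x\mapsto(x_1,x_0,x_3,x_2),
\end{equation}
and by $s:x\mapsto(x_2,x_3,x_0,x_1)$. It acts irreducibly, and its scalars are the
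fourth roots of unity $\mu_4$. The commutator is a non-degenerate symplectic form on
$\overline{H}:=H/\mu_4\cong\FF_2^4$.

We use only the classical description of Maschke's group (\cite{M}; it is recalled in
\cite{BvG}, section 2.3). The group $G$ fixes $F$, it contains $\diag(1,1,i,i)$,
it contains $H$ as a normal subgroup, and its action on $\overline{H}$ by conjugation
gives an isomorphism
$$
G/H\,\cong\,Sp(4,\FF_2)\,\cong\,S_6.
$$
In particular $G$ is transitive on the $15$ non-trivial characters of $\overline{H}$.
The determinant is trivial on $H$ but not on $G$, so it is the sign character of $S_6$.

Every matrix $n$ which normalizes $H$ lies in $\CC^\times G$.
Indeed, after multiplying $n$ by an element of $G$, we have $nkn^{-1}=\psi(k)k$ for all
$k\in H$, where $\psi$ is a character of $\overline{H}$. By non-degeneracy this is
conjugation by an element of $H$, so $n\in\CC^\times H$ by Schur's lemma.

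From now on $\chi$ is the character of $\overline{H}$ given by $khk^{-1}=\chi(k)h$.
Its kernel $H_0\subset H$ is generated by the maps (\ref{gens}), and $\chi(s)=-1$.
Its stabilizer satisfies $\sharp(G_\chi/H)=720/15=48$.

\subsection{The six quadrics}\label{quadrics}
Take the three quadrics classically attached to the octahedron,
$$
u_1\,:=\,x_0^2+x_1^2,\qquad u_2\,:=\,i(x_0^2-x_1^2),\qquad u_3\,:=\,2ix_0x_1,
$$
and let $v_1,v_2,v_3$ be the same forms in $x_2,x_3$. Their indices are read modulo $3$.
Put $p=x_0^4+x_1^4$ and $q=x_0^2x_1^2$, and define $p',q'$ likewise from $x_2,x_3$.
Then $(u_1^2,u_2^2,u_3^2)=(p+2q,\,-p+2q,\,-4q)$, so
$$
\sum u_j^2=\sum v_j^2=0,\qquad \sum u_j^4=2(p^2+12q^2),\qquad
\sum u_j^2v_j^2=2(pp'+12qq').
$$
Since $F=(p^2+12q^2)+14(pp'+12qq')+(p'^2+12q'^2)$, we get
\begin{equation}\label{F}
2F\,=\,\sum_{j=1}^3\,\bigl(u_j^4+14u_j^2v_j^2+v_j^4\bigr).
\end{equation}
This expression is unchanged by the substitutions
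\begin{equation}\label{subst}
u_j\,\longmapsto\,\pm u_{\sigma(j)},\qquad v_j\,\longmapsto\,\pm v_{\sigma(j)}
\qquad(\sigma\in S_3,\ \mbox{six independent signs}).
\end{equation}

The $u_j$ identify $\PP^1$ with the conic $\sum u_j^2=0$. A signed permutation
preserves this conic, so it is induced by a linear change of $x_0,x_1$, unique up to sign.
Hence each substitution (\ref{subst}) is induced by a matrix with two diagonal
$2\times2$ blocks, unique up to $\{\pm I,\pm h\}$.
Let $K$ be the group of all these matrices. The map $s$ exchanges $u_j$ and $v_j$,
so it normalizes $K$, and $L:=K\cup sK$ is a group which fixes $F$.

\subsection{Lemma}\label{stab}
We have $\mu_8L=\mu_8G_\chi$, where $\mu_8$ is the group of eighth roots of unity.
In particular, $L$ and $G_\chi$ induce the same group of operators on octic forms.

\ts
Put $m_j:=u_jv_j$. The group $L$ acts on $m_1,m_2,m_3$ by signed permutations, and all
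$48$ of these occur. We claim that the kernel of this action is $H$.
The map $s$ fixes the $m_j$. An element of $K$ fixes them exactly when $\sigma=1$ and,
for each $j$, the signs of $u_j$ and $v_j$ agree.
The first, third and fourth maps in (\ref{gens}) change the signs of $(u_j,v_j)$ for
all $j$, for $j=3$ and for $j=2$ respectively, and $\pm I,\pm h\in H_0$.
So these elements of $K$ form precisely $H_0$, which proves the claim.

Thus $L$ normalizes $H$, and $\sharp(L/H)=48$. Each element of $L$ commutes with $h$ up
to sign and therefore fixes $\chi$. By section \ref{HG}, $L\subset\CC^\times G_\chi$.
The scalars in $L$, like those in $G_\chi$, are $\mu_4$. So the images of both groups in
$PGL(4,\CC)$ have order $16\cdot48$, and hence they coincide.
Finally, two proportional matrices which fix $F$ differ by an element of $\mu_8$.
\qed

\section{The action of $G$ on octic forms}\label{octics}

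\subsection{The eigenspaces of $H$}\label{dims}
Let $P_d$ be the space of forms of degree $d$ in $x_0,\ldots,x_3$. Let $J\subset P_8$ be
the span of the $x_a\,\partial F/\partial x_b$, and put
$$
R\,:=\,P_8/J.
$$
The group $\overline{H}$ acts on $P_4$, on $P_8$ and, by conjugation, on $End(\CC^4)$.
Each non-trivial element of $\overline{H}$ is represented by a matrix with eigenvalues
$1,1,-1,-1$. Its traces on $P_4$ and $P_8$ are the coefficients $3$ and $5$ of $z^4$ and
$z^8$ in $(1-z^2)^{-2}$. Therefore
$$
\dim P_4^H=\tfrac{35+15\cdot3}{16}=5,\qquad
\dim P_8^H=\tfrac{165+15\cdot5}{16}=15,\qquad
\dim P_8^\chi=\tfrac{165-5}{16}=10.
$$
Its trace on $End(\CC^4)$ is zero, so every character of $\overline{H}$ occurs there once.
The invariants are spanned by $I$, and the $\chi$-eigenspace by $h$.

The space $J$ is the image of the $G$-equivariant map which sends $A\in End(\CC^4)$ to
the derivative of $F$ along the vector field $x\mapsto Ax$.
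For $A=h$, this derivation multiplies a form of bidegree $(a,b)$ in
$(x_0,x_1)$, $(x_2,x_3)$ by $a-b$. So (\ref{F}) gives
\begin{equation}\label{J}
J^H\,=\,\CC F,\qquad J^\chi\,=\,\CC\sum_j\,(u_j^4-v_j^4).
\end{equation}

To test linear independence we use the polynomial ring
$B:=\CC[u_1^2,u_2^2,v_1^2,v_2^2]$, which also contains $u_3^2$ and $v_3^2$.
The sign changes of the $u_j$ fix $B$ and act by distinct characters on the seven forms
$1$, $m_j$, $m_jm_k$ $(j<k)$. Hence these forms are linearly independent over $B$.

\subsection{Proposition}\label{inv}
The $G$-representation $P_8^H=\CC F\oplus R^H$ is split of type $(1,5,9)$.

\ts
Put $t_j:=u_j^2+v_j^2$. The forms $t_1,t_2,m_1,m_2,m_3$ are a basis of $U:=P_4^H$.
We claim that their $15$ quadratic monomials are linearly independent.
By section \ref{dims}, it suffices to consider the six which lie in $B$, namely
$t_1^2,t_1t_2,t_2^2$ and the $m_j^2$. Setting $x_2=x_3=0$ kills the $m_j^2$ and leaves
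the first three independent. The $m_j^2$ are $u_1^2v_1^2$, $u_2^2v_2^2$ and
$(u_1^2+u_2^2)(v_1^2+v_2^2)$, which are independent as well.
Hence $P_8^H\cong Sym^2U$.

By Lemma \ref{stab}, some $g\in G$ permutes the $m_j$ cyclically, up to a common sign.
Then $g^2$ acts non-trivially on $U$, and so does $A_6\subset S_6=G/H$.
The only irreducible representations of $S_6$ of dimension less than five are
the trivial and sign representations, so $U$ is irreducible. Up to a twist by the sign and an
automorphism of $S_6$, it is therefore the standard representation.
The symmetric square of the standard representation is the permutation representation
on the $15$ unordered pairs, that is $[6]\oplus[5,1]\oplus[4,2]$.
These summands have dimensions $1,5,9$ and, like all representations of a symmetric group,
are defined over $\QQ$ (see \cite{FH}, Lecture 4).
\qed

\subsection{Proposition}\label{eigen}
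The $G_\chi$-representation $R^\chi$ is split of type $(1,2,3,3)$.

\ts
By Lemma \ref{stab} we may replace $G_\chi$ by $L$. Put $d_j:=u_j^2-v_j^2$.
A substitution (\ref{subst}) sends $d_j$ to $d_{\sigma(j)}$ and $m_j$ to
$\epsilon_jm_{\sigma(j)}$, where $\epsilon_j=\pm1$.
Its effect on the following ten octics is thus:
{\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{|l|l|}\hline
\mbox{form}&\mbox{image}\\ \hline
e:=u_1^2v_2^2-u_2^2v_1^2&\sgn(\sigma)\,e\\
a_j:=u_j^4-v_j^4&a_{\sigma(j)}\\
b_j:=m_j(d_{j+1}-d_{j+2})&\sgn(\sigma)\,\epsilon_j\,b_{\sigma(j)}\\
c_j:=m_jd_j&\epsilon_j\,c_{\sigma(j)}\\ \hline
\end{array}
$$
}

\noindent
For the first row, note that $\sum u_j^2=\sum v_j^2=0$ implies
$e=u_j^2v_{j+1}^2-u_{j+1}^2v_j^2$ for every $j$.

All ten forms are fixed by $H_0$ and change sign under $s$, so they lie in $P_8^\chi$.
The forms $e,a_1,a_2,a_3\in B$ are independent, because setting $x_2=x_3=0$ kills $e$ and
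leaves $u_1^4,u_2^4,(u_1^2+u_2^2)^2$. For each $j$, the forms $d_j$ and $d_{j+1}-d_{j+2}$
are independent, because the only linear relation among the $d_j$ is $\sum d_j=0$.
By section \ref{dims}, the ten forms are therefore a basis of $P_8^\chi$.
Now (\ref{J}) gives
$$
R^\chi\,=\,\langle e\rangle\;\oplus\;
\frac{\langle a_1,a_2,a_3\rangle}{\langle a_1+a_2+a_3\rangle}\;\oplus\;
\langle b_1,b_2,b_3\rangle\;\oplus\;\langle c_1,c_2,c_3\rangle .
$$

The table shows that $L$ acts on each summand by rational matrices.
The second summand is the irreducible two-dimensional representation of $S_3$.
In each of the last two, the sign changes act on the three basis lines by distinct
characters, and $S_3$ permutes these lines transitively. So both are irreducible.
They are not isomorphic: the substitution with $\sigma=(12)$ and all signs positive
has trace $-1$ on one and $+1$ on the other.
\qed

\section{The cohomology of Maschke's threefold}\label{threefold}

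\subsection{The Hodge decomposition}\label{H21}
The threefold $X$ is the hypersurface $w^2=F$ in the smooth part of the weighted
projective space $\PP(1,1,1,1,4)$, and $G$ acts by $(x,w)\mapsto(gx,w)$.
We recall why, as $G$-representations,
\begin{equation}\label{res}
H^{3,0}(X)\,\cong\,\det,\qquad H^{2,1}(X)\,\cong\,R\otimes\det.
\end{equation}
The canonical bundle is trivialized by
$w^{-1}\sum_a(-1)^ax_a\,dx_0\wedge\cdots\widehat{dx_a}\cdots\wedge dx_3$,
and $g\in G$ multiplies this form by $\det g=\pm1$.
This gives the first isomorphism. Contraction with the same form gives
$H^{2,1}(X)=H^1(\Omega^2_X)\cong H^1(T_X)\otimes\det$.

The direct image of $\cO_X(k)$ on $\PP^3$ is $\cO(k)\oplus\cO(k-4)$.
Hence $\cO_X(k)$ has no $H^1$ or $H^2$, and its space of sections is $P_k\oplus wP_{k-4}$.
Let $T$ be the restriction to $X$ of the ambient tangent bundle.
The Euler and normal bundle sequences
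$$
0\rightarrow\cO_X\rightarrow\cO_X(1)^{4}\oplus\cO_X(4)\rightarrow T\rightarrow0,\qquad
0\rightarrow T_X\rightarrow T\rightarrow\cO_X(8)\rightarrow0
$$
are $G$-equivariant. By the first, $H^1(T)=0$ and $H^0(T)$ is spanned by the fields
$x_a\,\partial/\partial x_b$, $w\,\partial/\partial w$ and $f\,\partial/\partial w$ with
$f\in P_4$. By the second, $H^1(T_X)$ is the quotient of $P_8\oplus wP_4$ by the
derivatives of $w^2-F$ along these fields. As $w^2=F\in J$, these derivatives span
$J\oplus wP_4$. So $H^1(T_X)\cong R$, and (\ref{res}) follows.

\subsection{Theorem}\label{main}
(Bini and van Geemen.)
There is an isomorphism of rational Hodge structures with $G$-action
\begin{align*}
H^3(X,\QQ)\,\cong\;&V_1\otimes W_1\,\oplus\,V_5\otimes W_5\,\oplus\,V_9\otimes W_9\\
&\oplus\,V_{15}\otimes W_{15}\,\oplus\,V_{30}\otimes W_{30}\,\oplus\,
V_{45}\otimes W_{45}\,\oplus\,V'_{45}\otimes W'_{45}.
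\end{align*}
The $V$'s are pairwise non-isomorphic, absolutely irreducible representations of $G$
over $\QQ$, indexed by their dimension, and $V_1$ is the sign character of $G/H$.
The $W$'s are Hodge structures of dimension two. The type of $W_1$ is $(3,0)+(0,3)$,
and that of the other six is $(2,1)+(1,2)$.
The first three terms form the $H$-invariants, and each of the other $15$ eigenspaces
of $H$ has dimension $18$.

In particular, $H^3(X,\QQ)$ is a direct sum of $150$ Hodge substructures of dimension two.

\ts
By (\ref{J}),
$$
\CC\oplus R\,\cong\,P_8^H\,\oplus\,\bigl(\oplus_{\psi\neq1}R^\psi\bigr),
$$
where $\psi$ runs over the non-trivial characters of $\overline{H}$.
The first term on the right is split of type $(1,5,9)$ by Proposition \ref{inv}.
The second is split of type $(15,30,45,45)$ by Proposition \ref{eigen} and
Lemma \ref{induce}. No dimension occurs in both lists, so the sum is split.
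It remains split after tensoring with the rational character $\det$, and by (\ref{res})
this tensor product is $H^{3,0}(X)\oplus H^{2,1}(X)$.

Lemma \ref{hodge} now gives the decomposition, and the Hodge types follow from
$H^{3,0}(X)\cong V_1\otimes\CC$.
The statement on $H$ holds because $\det$ is trivial on $H$ and $\dim R^\chi=9$.
Finally, a basis of each $V$ splits $V\otimes W$ into $\dim V$ copies of $W$, and
$1+5+9+15+30+45+45=150$.
\qed

\subsection{Remark}
In \cite{BvG}, the decomposition over $\QQ$ is deduced from the fact that the seven
characters take integer values. One also needs their Schur indices to be one.
The Schur index divides both the dimension and the multiplicity two, so this is automatic
except for $V_{30}$. Proposition \ref{eigen} settles that case too: up to the twist by
$\det$, the representation $V_{30}$ is induced from the rational span of
$a_1,a_2,a_3$ modulo their sum.

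\begin{thebibliography}{BvG}

\bibitem[BvG]{BvG} G.\ Bini, B.\ van Geemen,
{\it Geometry and arithmetic of Maschke's Calabi-Yau threefold},
arXiv:1110.0106.

\bibitem[Cl]{Cl} A.\ H.\ Clifford,
{\it Representations induced in an invariant subgroup},
Ann.\ of Math.\ {\bf 38} (1937), 533--550.

\bibitem[CvS]{CvS} S.\ Cynk, D.\ van Straten,
{\it Infinitesimal deformations of double covers of smooth algebraic varieties},
Math.\ Nachr.\ {\bf 279} (2006), 716--726.

\bibitem[DvG]{DvG} F.\ Dalla Piazza, B.\ van Geemen,
{\it Siegel modular forms and finite symplectic groups},
arXiv:0804.3769.

\bibitem[FH]{FH} W.\ Fulton, J.\ Harris,
{\it Representation Theory. A First Course},
GTM 129, Springer, 1991.

\bibitem[M]{M} H.\ Maschke,
{\it \"Uber die quatern\"are, endliche, lineare Substitutionsgruppe der
Borchardt'schen Moduln},
Math.\ Ann.\ {\bf 30} (1887), 496--515.

\bibitem[Ma]{Ma} K.\ Mastel,
{\it The Clifford theory of the $n$-qubit Clifford group},
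arXiv:2307.05810.

\bibitem[S]{S} M.\ Sch\"utt,
{\it Modularity of Maschke's octic and Calabi-Yau threefold},
arXiv:1112.0405.

\end{thebibliography}

\end{document}
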